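\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{A Short Proof of Li's Theorem on Flow Extensions and Group Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaeger, Linial, Payan and Tarsi (1992) conjectured that $5$-edge-connectivity implies $\Z_3$-connectivity. Li (2020), building on work of Han, Lai and Li (2018), proved this conjecture equivalent to four statements about flow extensions, $\Z_3$-reduced graphs, and graphs with few $4$-cuts. We give a short, self-contained proof of the whole equivalence. It rests on one count: $m$ graphs that are not $\Z_3$-connected cannot be joined into a $\Z_3$-connected graph by $3(m-1)$ edges. A sum over the vertex degrees replaces the analysis of critical cuts, and yields two further equivalent forms of the conjecture.
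\\[2mm]
\textbf{Keywords:} nowhere-zero flow; group connectivity; flow extension; prescribed out-degrees
\\[2mm]
\textbf{AMS Subject Classification (2010):} 05C21, 05C40
\end{abstract}

\section{Introduction}

Graphs in this note are finite; multiple edges are allowed and loops are not. For a nonempty proper subset $X$ of $V(G)$, the \emph{cut} $\partial_G(X)$ consists of the edges with exactly one end in $X$. We write $d_G(X)$ for its size. The terms \emph{$k$-cut} and \emph{$k$-vertex} refer to size $k$ and degree $k$. If every cut with fewer than $k$ edges has a single vertex as one side, the graph is \emph{essentially $k$-edge-connected}.

A \emph{boundary function} of $G$ is a map $\beta:V(G)\to\Z_3$ whose values sum to zero. A \emph{$\beta$-orientation} is an orientation with $d^+(v)-d^-(v)\equiv\beta(v)\pmod 3$ at all vertices $v$, and $G$ is \emph{$\Z_3$-connected} if it has one for every boundary function $\beta$. The following conjecture is due to Jaeger, Linial, Payan and Tarsi \cite{JLPT92}.

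\begin{center}
\textbf{$\Z_3$-Group Connectivity Conjecture (3GCC):}\\
\emph{All $5$-edge-connected graphs are $\Z_3$-connected.}
\end{center}

By a theorem of Kochol \cite{Koch01}, 3GCC implies Tutte's $3$-flow conjecture. Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ13} proved the conclusion for $6$-edge-connected graphs, and a recent preprint of Jafari \cite{Jaf26} proves it for graphs with three edge-disjoint spanning trees.

The induction in \cite{LTWZ13} extends an orientation given at one vertex. Say that $G$ is \emph{$\Z_3$-extendable at $z$} if, for each boundary function $\beta$, every orientation of $\partial_G(z)$ with $d^+(z)-d^-(z)\equiv\beta(z)\pmod 3$ is part of a $\beta$-orientation of $G$. Say that $G$ is \emph{$\Z_3$-reduced} if none of its subgraphs with two or more vertices is $\Z_3$-connected. Our purpose is to simplify the proof of the main theorem of \cite{Li20}.

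\begin{theorem}[Li \cite{Li20}]\label{thm:li}
These five statements are equivalent.
\begin{itemize}
\item[(a)] 3GCC holds.
\item[(b-i)] If $z$ is a $5$-vertex of a $5$-edge-connected graph $G$, then $G$ is $\Z_3$-extendable at $z$.
\item[(b-ii)] Statement (b-i) holds whenever $G$ is also essentially $6$-edge-connected.
\item[(c)] No $\Z_3$-reduced graph has minimum degree $5$ or more.
\item[(d)] If a $4$-edge-connected graph has at most five $4$-cuts, then it is $\Z_3$-connected.
\end{itemize}
\end{theorem}

The only earlier proof we know is the one in \cite{Li20} (see also \cite{Li18}), and it has three parts. For (a)$\Rightarrow$(b-i), a boundary function is shifted along a pre-orientation at $z$, six copies of $G-z$ are substituted into a wheel with a doubled rim, and a lemma on the orientations of that wheel is transferred back to $G$. For (b-i)$\Rightarrow$(d), one needs the structure of the family of minimal sides of $4$-cuts, in particular that its members are disjoint. The implications involving (b-ii) and (c) are quoted from Han, Lai and Li \cite{HLL18}, who use a separate argument with a minimal essential cut.

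We keep Li's idea of joining six copies of $G-z$ and counting, and make two changes. First, we prescribe out-degrees, as Bar\'at and Thomassen \cite{BT06} do. An edge entering a copy then has no effect on that copy, so no boundary has to be shifted. The orientation argument becomes the inequality $15<6\cdot3$, regardless of where the joining edges lie. Second, we work with the \emph{shortfall}
\[
s(G)=\sum_{v\in V(G)}\max\{0,\,5-d_G(v)\}.
\]
A single induction on the order, for statement (e) below, replaces both arguments about minimal cuts, and no uncrossing is needed. This also gives a little more than Theorem~\ref{thm:li}. Let $c_k(G)$ denote the number of $k$-cuts of $G$.

\begin{theorem}\label{thm:new}
Each of these statements is equivalent to 3GCC.
\begin{itemize}
\item[(e)] Every $\Z_3$-reduced graph $G$ with at least two vertices has $s(G)\ge6$.
\item[(f)] Every $2$-edge-connected graph $G$ with $3c_2(G)+2c_3(G)+c_4(G)\le5$ is $\Z_3$-connected.
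\end{itemize}
\end{theorem}

Section~2 proves Theorem~\ref{thm:li} together with Theorem~\ref{thm:new}(e), starting from the definitions and quoting no outside result. Section~3 treats (f).

\section{Flow Extensions}

\subsection{Preliminaries}

For a subgraph $F$ of $G$, form $G/F$ by identifying the vertices of $F$ and deleting loops. Every cut of $G/F$ is a cut of $G$. The one-vertex graph is $\Z_3$-connected, and it has no cuts, so we regard it as $k$-edge-connected for all $k$.

A \emph{prescription} of $G$ is a map $p:V(G)\to\Z_3$ with $\sum_v p(v)\equiv|E(G)|\pmod3$. An orientation \emph{realizes} $p$ if $d^+(v)\equiv p(v)\pmod3$ for all $v$. Since $d^+-d^-=2d^+-d_G$, the formula $\beta=2p-d_G$ is a bijection from prescriptions to boundary functions, and at each vertex the conditions $d^+\equiv p$ and $d^+-d^-\equiv\beta$ agree. We may therefore read $\Z_3$-connectivity and $\Z_3$-extendability in terms of prescriptions.

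The first lemma is known; see \cite[Proposition~1.4]{HLL18} for (i) and \cite{Lai03} for (ii). One observation gives both parts.

\begin{lemma}\label{lem:basic}
(i) $G$ is $\Z_3$-extendable at $z$ exactly when $G-z$ is $\Z_3$-connected.

(ii) If a subgraph $F$ and the contraction $G/F$ are both $\Z_3$-connected, then so is $G$.
\end{lemma}

\begin{proof}
Let $p$ be a prescription of $G$ and let $F$ be a $\Z_3$-connected subgraph. Suppose that $D_0$ orients $E(G)\setminus E(F)$ and meets $p$ at every vertex outside $F$. Then $p-d^+_{D_0}$ vanishes outside $F$ and sums to $|E(F)|$, so it is a prescription of $F$. Realizing it extends $D_0$ to a realization of $p$.

With $F=G-z$, this is one direction of (i). For (ii), obtain $D_0$ by realizing the prescription of $G/F$ that equals $p$ outside $F$, and orienting any remaining edges of $E(G)\setminus E(F)$ arbitrarily. For the other direction of (i), extend a given prescription of $G-z$ by $p(z)=d_G(z)$ and direct all edges at $z$ away from $z$. Any extension that realizes $p$ restricts to the required orientation of $G-z$.
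\end{proof}

The second lemma is a general form of Li's count. A count of the same kind gives the partition condition for strongly connected orientations with prescribed residues in \cite{Jaf26}; for parities see Frank and Kir\'aly \cite{FK02}.

\begin{lemma}\label{lem:count}
Let $H$ arise from disjoint graphs $H_1,\dots,H_m$ by adding $3(m-1)$ edges. If $H$ is $\Z_3$-connected, then so is some $H_i$.
\end{lemma}

\begin{proof}
Otherwise choose for each $H_i$ a prescription $p_i$ that cannot be realized in $H_i$. The number of added edges is divisible by $3$, so the $p_i$ together form a prescription of $H$. Take an orientation realizing it, and let $t_i$ be the number of added edges with tail in $H_i$. Summing the out-degrees over $H_i$ gives $|E(H_i)|+t_i\equiv|E(H_i)|\pmod3$. Also $t_i\ne0$, or the orientation of $H_i$ would realize $p_i$. Hence $t_i\ge3$ for all $i$, contrary to $\sum_i t_i=3(m-1)$.
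\end{proof}

\subsection{Proofs of Theorems \ref{thm:li} and \ref{thm:new}(e)}

The implications (b-i)$\Rightarrow$(b-ii), (e)$\Rightarrow$(c) and (d)$\Rightarrow$(a) are immediate. Those proved below complete the two cycles
\[
\text{(a)}\Rightarrow\text{(b-i)}\Rightarrow\text{(b-ii)}\Rightarrow\text{(e)}\Rightarrow\text{(c)}\Rightarrow\text{(a)}
\qquad\text{and}\qquad
\text{(a)}\Rightarrow\text{(e)}\Rightarrow\text{(d)}\Rightarrow\text{(a)}.
\]

\medskip
\noindent\emph{Proof of ``(a)$\Rightarrow$(b-i)''.}
Let $z$ be a $5$-vertex of a $5$-edge-connected graph $G$, and put $K=G-z$. Then $K$ is $3$-edge-connected, because any partition of $V(K)$ into nonempty sets $X,Y$ satisfies
\[
2d_K(X)+5=d_G(X)+d_G(Y)\ge10.
\]
Take six copies of $K$, each with the five half-edges left by deleting $z$. Pair these half-edges so that every two copies are joined by one edge, and call the result $H$.

Suppose that $H$ has a cut with at most four edges. As $K_6$ is $5$-edge-connected, the cut splits some copy, and so at least three of its edges lie inside that copy. The other five copies, joined like $K_5$, form a $3$-edge-connected graph that contains at most one edge of the cut. They therefore lie on one side. Contracting them to one vertex turns $H$ into $G$ and preserves the cut, which is impossible.

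So $H$ is $5$-edge-connected, and by (a) it is $\Z_3$-connected. It has $15=3(6-1)$ joining edges, so $K$ is $\Z_3$-connected by Lemma~\ref{lem:count}. Now apply Lemma~\ref{lem:basic}(i).

\medskip
\noindent\emph{Proof of ``(b-ii)$\Rightarrow$(e)''.}
Let $K$ be a counterexample to (e) of least order. Since $s(K)\le5$, we can add a new $5$-vertex $z$ to $K$ so that the resulting graph $G$ has minimum degree $5$. (A vertex is added to a minimal piece in the same way in \cite[Proposition~3.3]{HLL18}.)

A cut of $G$ with at least two vertices on each side has the form $\partial_G(X)$, where $X\subsetneq V(K)$ and $|X|\ge2$. Each $v\in X$ is incident with at least $5-d_{K[X]}(v)$ edges of this cut. Moreover $K[X]$ is $\Z_3$-reduced and smaller than $K$. Therefore
\[
d_G(X)\ge s(K[X])\ge6,
\]
and $G$ is $5$-edge-connected and essentially $6$-edge-connected. By (b-ii) and Lemma~\ref{lem:basic}(i), $K=G-z$ is $\Z_3$-connected, although it is $\Z_3$-reduced and has at least two vertices. This is a contradiction.

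\medskip
\noindent\emph{Proof of ``(c)$\Rightarrow$(a)'' and ``(e)$\Rightarrow$(d)''.}
The hypotheses of (a) and of (d) are preserved by contraction. So by Lemma~\ref{lem:basic}(ii), a counterexample $G$ of least order to either statement is $\Z_3$-reduced, and it has at least two vertices. In case (a), its minimum degree is at least $5$, contrary to (c). In case (d), $s(G)$ is the number of $4$-vertices. This is at most five, since in a connected graph of order at least three distinct vertices determine distinct cuts. That contradicts (e). \qed

\section{Graphs with Few Small Cuts}

The shortfall allows vertices of degree below $4$, so the last argument also handles $2$-cuts and $3$-cuts.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:new}(f).}
Statement (f) contains (a), so it suffices to derive (f) from (e). Its hypothesis is preserved by contraction. Hence a counterexample $G$ of least order is $\Z_3$-reduced, by Lemma~\ref{lem:basic}(ii). Two vertices joined by at least two edges form a $\Z_3$-connected graph, because either vertex can be given out-degree $0$, $1$ or $2$. Thus $G$ has at least three vertices, and they determine distinct cuts. It follows that
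\[
s(G)\le3c_2(G)+2c_3(G)+c_4(G)\le5,
\]
contrary to (e). \qed

\medskip
Lemma~\ref{lem:count} also explains the numbers in the construction. Joining $m$ copies of $G-z$ takes $m\,d_G(z)/2$ edges. When $d_G(z)=5$, this is at most $3(m-1)$ exactly for $m\ge6$. When $d_G(z)=6$, it always exceeds $3(m-1)$, so the argument does not extend to $6$-vertices.

\end{document}
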